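# Efficient estimation of the diffusivity in partially observed stochastic Burgers equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider semilinear stochastic heat equations of Burgers type, driven by space-time white noise and observed near a single point. The data are either local measurements or high-frequency samples. We prove local asymptotic normality for the diffusivity with the nonlinearity present, and we compute the exact Fisher information. We construct one estimator that attains the resulting bound for all nonlinearities and initial conditions, without knowing them. The standard estimator for local measurements, the augmented MLE, is strictly inefficient, and its efficiency can be arbitrarily small. The main tool is a theorem that transfers likelihood ratios from a partially observed Gaussian model to a nonlinear one without solving a filtering problem.

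## 1. Introduction

### 1.1 The model

Let $\Delta$ be the Dirichlet Laplacian on $(0,1)$ and $W$ a cylindrical Wiener process on $L^2(0,1)$. We estimate $\theta>0$ in

$$dX=\big(\theta\Delta X+\partial_xg(X)+F(X)\big)\,dt+dW,\qquad X(0)=X_0,\qquad 0\le t\le T.$$

**Assumption A.** The initial value $X_0\in L^\infty$ is deterministic and $g\in C^2(\mathbb R)$. For some $p>2$, the map $F:C[0,1]\to L^p$ is bounded on bounded sets, and it is Lipschitz on bounded sets as a map into $L^1$. For every $\theta$, the unique local mild solution is almost surely bounded on $[0,T]\times[0,1]$.

This covers the generalized Burgers equations of Janák and Priola [JP] with deterministic initial value. There $g(u)=u^2/2$, their hypotheses (a) and (c) give our conditions on $F$, and their Proposition 2.7 gives boundedness.

Fix $x_0\in(0,1)$. We observe $Y(t)=\langle X(t),K_\delta\rangle$ for $t\in\mathbb T$ in one of two schemes, and let $\delta\to0$.

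* **(L) Local measurements.** The vector $K=(K_1,\dots,K_m)^\top$ has linearly independent, compactly supported components in $H^2(\mathbb R)$. We set $K_\delta(x)=\delta^{-1/2}K((x-x_0)/\delta)$ and $\mathbb T=(0,T]$. No vanishing moments are assumed.
* **(P) Point samples** $X(iT/n,x_0)$, $1\le i\le n$. Here $m=1$, $\delta^2=T/n$ and $\mathbb T=\{t_i=i\delta^2:1\le i\le n\}$. The kernel $K$ is the Dirac mass at $0$, and $K_\delta$ is $\delta^{1/2}$ times the Dirac mass at $x_0$.

Let $P^\delta_\theta$ be the law of the data.

### 1.2 Previous results

Scheme (L) was introduced by Altmeyer and Reiß [AR] for linear equations. Their augmented MLE uses the two kernels $K$ and $K''$, for a scalar $K$. It is asymptotically normal at rate $\delta$ with variance $1/I_{\rm aug}$, where

$$I_{\rm aug}=\frac{T\|K'\|_{L^2}^2}{2\theta\|K\|_{L^2}^2}.$$

This was extended to semilinear equations by Altmeyer, Cialenco and Pasemann [ACP], and to Burgers equations with white noise and $\int K=0$ in [JP]. The known lower bounds [AR, ATW, PR] concern linear equations and determine rates, not constants. The lower bounds in [ACP, JP] are obtained by setting the nonlinearity to zero, so they say nothing about a given nonlinear equation.

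In scheme (P), central limit theorems for power variations of linear equations are given in [BT, Ch], and rate lower bounds in [HT]. The realized variance estimator of [BT], expressed in terms of $\theta$, has asymptotic variance about $9.43\,\theta^2/n$. Variation estimators for Burgers-type equations are studied in [AT, AOT].

Exact efficiency results are known for related Gaussian models:

* Fourier modes of diagonalizable linear equations [HR];
* linear equations sampled at a fixed time step as $T\to\infty$ [Ma];
* fractional Gaussian noise [BF];
* a partially observed two-dimensional Ornstein–Uhlenbeck process [GG].

To my knowledge, local asymptotic normality (LAN) has not been proved for a nonlinear SPDE in either scheme. In scheme (L), the exact bound appears to be new even for the heat equation.

### 1.3 Results

In scheme (L), let $\mathbb D=(0,\infty)$ and

$$f_\theta(\omega)=\frac1{2\pi}\int_{\mathbb R}\frac{\hat K(k)\hat K(k)^*}{\omega^2+\theta^2k^4}\,dk,\qquad \hat K(k)=\int e^{-ikx}K(x)\,dx.$$

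This is a real positive definite matrix. In scheme (P), let $\mathbb D=(0,\pi)$ and use the periodization of the same expression, $f_\theta(\omega)=(8\theta)^{-1/2}\sum_{j\in\mathbb Z}|\omega+2\pi j|^{-3/2}$. Define, by Whittle's formula,

$$I(\theta)=\frac T{2\pi}\int_{\mathbb D}\operatorname{tr}\big[(f_\theta^{-1}\partial_\theta f_\theta)^2\big]\,d\omega .$$

In (P), $I(\theta)=T/(8\theta^2)$. In (L), $I(\theta)=I(1)/\theta\in(0,\infty)$, because $0<-\partial_\theta f_\theta\le2f_\theta/\theta$, $|\partial_\theta f_\theta|\lesssim\omega^{-4}$ and $f_\theta\gtrsim(1+\omega^2)^{-1}$.

**Theorem 1 (LAN).** *Under Assumption A, in either scheme and for every $\theta>0$, there are statistics $\Lambda_\delta$ such that, under $P_\theta^\delta$ and for every $h_\delta\to h$,*

$$\log\frac{dP^\delta_{\theta+\delta h_\delta}}{dP^\delta_\theta}=h\Lambda_\delta-\frac{h^2}2I(\theta)+o_P(1),\qquad \Lambda_\delta\Rightarrow N(0,I(\theta)).$$

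By the convolution and local asymptotic minimax theorems [IH, Chapter II], $N(0,1/I(\theta))$ is therefore the best possible limit law for $\delta^{-1}(\hat\theta-\theta)$. This holds for each fixed $(g,F,X_0)$, even if it is known to the statistician.

**Theorem 2 (adaptive efficiency).** *There is an estimator $\hat\theta_\delta$, whose definition depends only on the observation scheme, with the following property. For every $(g,F,X_0)$ satisfying Assumption A and every $\theta_\delta\to\theta>0$,*

$$\delta^{-1}(\hat\theta_\delta-\theta_\delta)\Rightarrow N(0,1/I(\theta))\qquad\text{under }P^\delta_{\theta_\delta}.$$

In particular, the optimal limit in scheme (P) is $\sqrt n(\hat\theta-\theta)\Rightarrow N(0,8\theta^2)$.

The estimator combines empirical variograms at several lags. For each fixed number of lags it is explicit. The number of lags is then increased slowly by a diagonal argument.

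Write $I[\,\cdot\,]$ for the information in scheme (L) with the indicated kernels.

**Theorem 3 (the augmented MLE is inefficient).** *Let $0\ne K\in H^4(\mathbb R)$ be scalar with compact support. Let $\lambda,\lambda'$ be independent copies of $k^2$, where $k$ has density proportional to $|\hat K|^2$, and put*

$$\varrho=\frac{2}{E\lambda}\,E\frac{\lambda\lambda'}{\lambda+\lambda'}.$$

*Then $\varrho<1$ and*

$$I[K]\le\varrho\, I_{\rm aug},\qquad I_{\rm aug}\le\varrho\, I[K'']\le\varrho\, I[K,K''].$$

*The infimum of $\varrho$ over smooth kernels with $\int K=0$ is zero.*

Thus the augmented MLE is beaten even by an estimator that discards one of its two measurements.

### 1.4 Method

The data are in general neither Gaussian nor Markov. Girsanov's theorem does not apply directly, because $\partial_xg(X)\notin L^2$.

In Section 5 we replace the drift by a square integrable one that produces exactly the same data, in the spirit of the time-shifted Girsanov method of [MS]. Our bound on its norm diverges, so it does not give contiguity to the linear model. However, the divergence is slower than $\delta^{-1/2}$, and Section 4 shows that this suffices to transfer likelihood ratios.

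The reason is that, as far as the data are concerned, a change of $\theta$ acts as an adapted shift of the noise composed with a small anticipating rotation. We bound the effect of that rotation by the effect of an adapted one, using the Wiener chaos expansion.

Section 3 computes the Gaussian information. Section 6 shows that the Gaussian score can be recovered from the nonlinear data.

## 2. Preliminaries

Constants are uniform in small $\delta$ and in $\theta$ from compact subsets of $(0,\infty)$. In (L) we may assume that the $K_i$ are orthonormal. Throughout, $\theta'=\theta+\delta h_\delta$ with $h_\delta\to h$. The filtration is the one generated by $W$.

**Noise.** Let $\mathcal H=L^2([0,T]\times(0,1))$, with norm $\|\cdot\|$. We view $\xi=\dot W$, and its shifts $\eta=\xi+c$ by random $c\in\mathcal H$, as processes indexed by $\mathcal H$. For a bounded operator $A$, put $(A\eta)(u)=\eta(A^*u)$. Let

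$$J_\theta u(t)=\int_0^te^{\theta(t-s)\Delta}u(s)\,ds,\qquad \bar X=J_\theta\xi,\qquad \bar Y=\langle\bar X,K_\delta\rangle,\qquad Z_\theta(t)=e^{\theta t\Delta}X_0.$$

Then $X=Z_\theta+J_\theta(\xi+\partial_xg(X)+F(X))$. Young's inequality on each eigenmode gives $\|\Delta J_\theta\|\le1/\theta$. Hence

$$J_{\theta'}=J_\theta S,\qquad S=1+(\theta'-\theta)\Delta J_{\theta'},\qquad\|S-1\|=O(\delta).\tag{2.1}$$

Fix $\alpha=2/5$ and put $|u|_\gamma=\sup_{0<t\le T}t^\gamma\|u(t)\|_{C^\alpha}$. Let $\mathcal E$ be the closure of $C([0,T];C^1)$ in $|\cdot|_{1/5}$. It is standard that $J_\theta\xi\in C([0,T];C^\beta)$ for $\beta<1/2$. So $J_\theta\xi$ is a Gaussian element of $\mathcal E$, and $J_\theta:\mathcal H\to\mathcal E$ is bounded.

In law, $\|A\|\xi$ is $A\xi$ plus an independent centred Gaussian noise. Jensen's inequality therefore gives

$$E|J_\theta A\xi|_{1/5}\lesssim\|A\|,\qquad\text{and so}\qquad |J_\theta A(\xi+c)|_{1/5}=\|A\|\,(1+\|c\|)\,O_P(1).\tag{2.2}$$

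The same holds in the supremum norm.

**Heat kernel bounds.** Let $p_r$ be the kernel of $e^{r\partial_x^2}$ on $\mathbb R$. The function $e^{r\Delta}u$ is $p_r$ convolved with the odd 2-periodic extension of $u$. Likewise, $e^{r\Delta}\partial_xu$ is $\partial_xp_r$ convolved with the even extension. For $\beta,\beta'\in[0,1)$ and bounded $r$, this gives

$$\|e^{r\Delta}u\|_{C^\beta}\lesssim r^{-\frac\beta2-\frac1{2q}}\|u\|_{L^q},\qquad\|e^{r\Delta}\partial_xu\|_{C^\beta}\lesssim r^{-\frac{1+\beta-\beta'}2}\|u\|_{C^{\beta'}}.\tag{2.3}$$

Each derivative in $r$ costs a factor $r^{-1}$.

Let $m_{j,\beta}(r)=\int_0^1|x-x_0|^\beta|\partial_x\partial_r^je^{r\Delta}K_\delta|\,dx$. Folding $\mathbb R$ onto $[0,1]$ does not increase the distance to $x_0$, so $m_{j,\beta}$ is at most its whole-line analogue. In (L), moving $i\le\min(2,2j+1)$ derivatives onto $K_\delta$ bounds it by $C\delta^{1/2-i}r^{(i-1)/2-j}(\delta+\sqrt r)^\beta$. In (P) it is computed by scaling. Consequently, in both schemes and for all $r>0$,

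$$m_{j,\beta}(r)\lesssim\delta^{1/2}r^{-j-\frac{1-\beta}2},\qquad\|\partial_r^je^{r\Delta}K_\delta\|_{L^q}\lesssim\delta^{1/2}r^{-j-\frac{1-1/q}2}.\tag{2.4}$$

In (L) we also get

$$m_{0,\beta}(0)+\int_0^\infty\big(m_{1,\beta}(r)+r\,m_{2,\beta}(r)\big)\,dr\lesssim\delta^{\beta-1/2}.\tag{2.5}$$

At times of order $\delta^2$ the reflected images contribute $O(e^{-c/\delta^2})$. In particular, for $r>0$, the function $\delta^{1/2}(e^{\delta^2r\Delta}K_\delta)(x_0+\delta\,\cdot)$ converges to $p_r*K$ in $H^1(\mathbb R)$.

Finally, suppose $k\ge0$, $\int_0^t k\le a$, and $rk(r)\le a$ on $[t/2,t]$. Splitting at $t/2$ gives, for $0\le\gamma<1$,

$$\int_0^tk(t-s)s^{-\gamma}\,ds\lesssim a\,t^{-\gamma}.\tag{2.6}$$

**Truncation.** Let $\mathcal M_R$ be the class of models satisfying, for all $u,v$,

$$\|X_0\|_\infty\le R,\quad\|g\|_{C^2(\mathbb R)}\le R,\quad\|F(u)\|_{L^{2+1/R}}\le R,\quad\|F(u)-F(v)\|_{L^1}\le R\|u-v\|_\infty .$$

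These classes increase with $R$. By (2.3), uniformly on $\mathcal M_R$,

$$\|X(t)-\bar X(t)\|_{C^\beta}\lesssim t^{-\beta/2}\qquad(0\le\beta<1).\tag{2.7}$$

In particular, all moments of $|X|_{1/5}$ are bounded.

Given a model satisfying Assumption A, cut off $g$ smoothly outside $[-R,R]$ and replace $F(u)$ by $F((-R)\vee u\wedge R)$. The resulting model lies in some $\mathcal M_{R'}$. Call its solution $X^R_\theta$.

If $\theta_\delta\to\theta$, then $\|X^R_{\theta_\delta}-X^R_\theta\|_\infty\to0$ in probability. This follows from (2.2), (2.3) and Gronwall's lemma with kernel $r^{-1/2}$. By local uniqueness,

$$\limsup_{\delta\to0}\mathbb P(X_{\theta_\delta}\ne X^R_{\theta_\delta})\le\mathbb P(\|X_\theta\|_\infty\ge R-1)\xrightarrow[R\to\infty]{}0.\tag{2.8}$$

## 3. The linear equation

### 3.1 Variograms

Consider the Hilbert space of real symmetric matrix functions on $\mathbb D$ with inner product

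$$\langle w,w'\rangle_\theta=\frac2{\pi T}\int_{\mathbb D}\operatorname{tr}(wf_\theta w'f_\theta)\,d\omega.$$

An *elementary weight* is a function $w(\omega)=2(1-\cos\tau\omega)vv^\top$ with $0\ne v\in\mathbb R^m$. The lag $\tau>0$ is rational in (L) and an integer in (P). Let $\mathcal W$ be the span of these weights, and fix a basis $w_1,w_2,\dots$ of $\mathcal W$ consisting of elementary weights. Put

$$V_\theta(w)=\frac1\pi\int_{\mathbb D}\operatorname{tr}(wf_\theta)\,d\omega,\qquad w_*=\frac T2f_\theta^{-1}(\partial_\theta f_\theta)f_\theta^{-1}.$$

Then $\partial_\theta V_\theta(w)=\langle w,w_*\rangle_\theta$ for $w\in\mathcal W$, and $\|w_*\|_\theta^2=I(\theta)$.

The space $\mathcal W$ is dense. Indeed, suppose $w\perp\mathcal W$ and let $r=v^\top f_\theta wf_\theta v$. Then $(1\wedge\omega^2)r$ is integrable, and $\int(1-\cos\tau\omega)r\,d\omega=0$ for all lags $\tau$. Second differences in $\tau$ give $\int\cos(\tau\omega)(1-\cos\omega)r\,d\omega=0$, also for $\tau=0$. Hence $r=0$ for every $v$, and $w=0$.

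Let $\operatorname{Av}$ denote the uniform average over $t\in\mathbb T\cap[\delta^{1/4},T]$. For a basis weight $w$ with parameters $(v,\tau)$, define

$$Q(w)=\operatorname{Av}\Big[\delta^{-2}\big(v^\top Y(t)-v^\top Y(t-\tau\delta^2)\big)^2\Big],$$

and extend linearly to $\mathcal W$. Define $\bar Q$ in the same way from $\bar Y$, and put $G_\delta(w)=\delta^{-1}(\bar Q(w)-E\bar Q(w))$.

For a self-adjoint Hilbert–Schmidt operator $A$ with eigenpairs $(a_j,u_j)$, write $\mathcal I(A)=\sum_ja_j(\xi(u_j)^2-1)$. Then $E\,\mathcal I(A)\mathcal I(A')=2\operatorname{tr}(AA')$.

**Lemma 3.1.** *For $w,w'\in\mathcal W$, locally uniformly in $\theta$,*

$$E\bar Q(w)=V_\theta(w)+o(\delta),\qquad E\,G_\delta(w)G_\delta(w')\to\langle w,w'\rangle_\theta,\qquad G_\delta(w)\Rightarrow N(0,\|w\|^2_\theta).$$

*Proof.* For a basis weight, set

$$\Phi_r=\big(e^{\theta\delta^2r\Delta}-\mathbf 1_{r>\tau}e^{\theta\delta^2(r-\tau)\Delta}\big)v^\top K_\delta,$$

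so that

$$a(t):=\delta^{-1}v^\top\big(\bar Y(t)-\bar Y(t-\tau\delta^2)\big)=\delta^{-1}\int_0^t\langle\Phi_{(t-s)/\delta^2},dW(s)\rangle .$$

Let $k_\sigma(r)=r^{-\sigma}$ for $r<\tau$ and $k_\sigma(r)=(r-\tau)^{-\sigma}\wedge(r-\tau)^{-\sigma-1}$ for $r>\tau$. By (2.4),

$$\|\Phi_r\|_{L^q}\lesssim\delta^{\frac1q-\frac12}k_{\frac{1-1/q}2}(r),\qquad\int|x-x_0|^\beta|\partial_x\Phi_r|\,dx\lesssim\delta^{\beta-\frac12}k_{\frac{1-\beta}2}(r).\tag{3.1}$$

We have $Ea(t)^2=\int_0^{t/\delta^2}\|\Phi_r\|_{L^2}^2dr$. Extending the integral to infinity changes it by $O((t/\delta^2)^{-3/2})=o(\delta)$. By the spectral theorem, the full integral equals $\int_0^\tau\langle e^{\theta\delta^2r\Delta}v^\top K_\delta,v^\top K_\delta\rangle dr$. Up to an exponentially small error, this is

$$\int_0^\tau\langle p_{\theta r}*v^\top K,v^\top K\rangle\,dr=V_\theta(w).$$

Let primes refer to a second basis weight. For $r\ge0$,

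$$E\,a(t+\delta^2r)a'(t)=\int_0^{t/\delta^2}\langle\Phi_{r+s},\Phi'_s\rangle\,ds=O\big((1+r)^{-5/4}\big),$$

and the same bound holds for negative lags by symmetry. By dominated convergence, these covariances tend to their whole-line values

$$c(r)=\frac1{2\pi}\int_{\mathbb D\cup-\mathbb D}e^{i\omega r}(1-e^{-i\omega\tau})(1-e^{i\omega\tau'})\,v^\top f_\theta v'\,d\omega.$$

By Wick's formula and Plancherel's theorem, $E\,G_\delta(w)G_\delta(w')\to\frac2T\int c^2=\langle w,w'\rangle_\theta$. In (P), the integral of $c^2$ is a sum over $\mathbb Z$.

Finally, $G_\delta(w)=\mathcal I(A_w)$ for an operator $A_w$, and Schur's test with the covariance bound gives $\|A_w\|=O(\delta)$. Asymptotic normality follows from Lyapunov's theorem. All these arguments apply along convergent sequences of parameters, which gives the uniformity. ∎

### 3.2 The Gaussian information

Let $\mathcal H_0\subset\mathcal H$ be the closed span of the elements $u$ with $\xi(u)=\bar Y_i(t)$, for $t\in\mathbb T$ and $i\le m$. Let $\Pi$ be the orthogonal projection onto $\mathcal H_0$, and put

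$$B=\Pi(SS^*-1)\Pi.$$

By (2.1), $B$ describes the change in the covariance of $\bar Y$ when $\theta$ is replaced by $\theta'$.

**Lemma 3.2.** *We have $\frac12\|B\|_{HS}^2\to h^2I(\theta)$. For every $w\in\mathcal W$,*

$$E\big(\tfrac12\mathcal I(B)-hG_\delta(w)\big)^2\to h^2\|w-w_*\|_\theta^2 .$$

*Proof.* We first prove $\limsup\frac12\|B\|^2_{HS}\le h^2I(\theta)$, by a Christoffel function bound (compare [MNT]).

Let $(\lambda_j,e_j)$ be the eigenpairs of $-\Delta$, and put

$$s_\theta(\omega)=\sum_j\frac{\langle K_\delta,e_j\rangle\langle K_\delta,e_j\rangle^\top}{\omega^2+\theta^2\lambda_j^2}.$$

An Ornstein–Uhlenbeck process with rate $a$, started at zero, has covariance

$$\frac{e^{-a|t-s|}-e^{-a(t+s)}}{2a}=\frac2\pi\int_0^\infty\frac{\sin\omega t\,\sin\omega s}{\omega^2+a^2}\,d\omega.$$

For a finitely supported $\mathbb R^m$-valued measure $\phi$ on $\mathbb T$, let $\tilde\phi(\omega)=\sqrt{2/\pi}\int\sin(\omega t)\,\phi(dt)$ be its sine transform. The assignment $\int\bar Y^\top d\phi\mapsto u=s_\theta^{1/2}\tilde\phi$ is then an isometry from a dense subspace of $\mathcal H_0$ into $L^2(0,\infty;\mathbb R^m)$. Under this isometry, $B$ is the compression of multiplication by

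$$b=s_\theta^{-1/2}s_{\theta'}s_\theta^{-1/2}-1.$$

Take an even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,T]$, and set $r_\omega(t)=\sqrt{2/\pi}\,\chi(t)\sin\omega t$. Sine inversion gives $\tilde\phi(\omega)=\int_0^\infty\tilde r_\omega(\omega')\tilde\phi(\omega')\,d\omega'$. Also,

$$s_\theta(\omega)\le\Big(1+\frac{|\omega'^2-\omega^2|}{\omega^2+\theta^2\lambda_1^2}\Big)s_\theta(\omega').$$

The Cauchy–Schwarz inequality and Plancherel's theorem now give $|u(\omega)|^2\le N(\omega)\|u\|_2^2$, where

$$N(\omega)=\|r_\omega\|_2^2+\frac{\|r_\omega\|_2\,\|r_\omega''+\omega^2r_\omega\|_2}{\omega^2+\theta^2\lambda_1^2}$$

and the norms are those of $L^2(0,\infty)$. The function $N$ does not depend on $\delta$. Since $\|r_\omega''+\omega^2r_\omega\|_2\lesssim1+\omega$, it is bounded and tends to $\|\chi\|_2^2/\pi$ as $\omega\to\infty$.

For a finite orthonormal family of such functions $u_j$, put $M=\sum_j u_ju_j^\top$. Apply the pointwise bound to $u=\sum_j(v^\top u_j(\omega))u_j$, with $|v|=1$. This shows that $M(\omega)\le N(\omega)$ as matrices. By Bessel's inequality,

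$$\sum_{i,j}\langle Bu_i,u_j\rangle^2\le\int_0^\infty\operatorname{tr}(b^2M)\,d\omega.\tag{3.2}$$

*Scheme (L).* We have $\delta^{-4}s_\theta(\omega/\delta^2)=\int(\omega^2+\theta^2\lambda^2)^{-1}\nu_\delta(d\lambda)$, where $\nu_\delta$ is the matrix spectral measure of $-\delta^2\Delta$ at $K_\delta$. Its total mass is the identity and its second moment is bounded. It converges weakly to its whole-line analogue, because the Laplace transforms converge. Therefore

$$|\delta^{-1}b(\omega/\delta^2)|\lesssim1\wedge\omega^{-2},\qquad\delta^{-1}b(\omega/\delta^2)\to h\,f_\theta^{-1/2}(\partial_\theta f_\theta)f_\theta^{-1/2}.$$

Dominated convergence in (3.2) gives $\limsup\|B\|_{HS}^2\le2h^2I(\theta)\|\chi\|_2^2/T$. Now let $\|\chi\|_2^2\downarrow T$.

*Scheme (P).* Here $\int M\le n$ and $|b|\lesssim\delta$. With $\varphi(y)=(1+y^4)^{-1}$,

$$s_\theta(\omega)=\delta\omega^{-2}\sum_{j\ge1}(1-\cos2\pi jx_0)\,\varphi\big(\pi j\sqrt{\theta/\omega}\big).$$

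The cosine part of this sum, and of its $\theta$-derivative, is bounded by Abel summation. The remaining parts are Riemann sums. Hence $\partial_\theta\log s_\theta(\omega)\to-1/(2\theta)$ as $\omega\to\infty$, locally uniformly in $\theta$.

Split (3.2) at a large fixed frequency. The low frequencies contribute $O(\delta^2)$, since $M\le N$. For the high frequencies use $\int M\le n=T/\delta^2$. This gives $\limsup\|B\|^2_{HS}\le Th^2/(4\theta^2)=2h^2I(\theta)$.

*The matching lower bound.* By Lemma 3.1,

$$E\big[\tfrac12\mathcal I(B)G_\delta(w)\big]=\operatorname{tr}(BA_w)=\delta^{-1}\big(E\bar Q_{\theta'}(w)-E\bar Q_\theta(w)\big)\to h\langle w,w_*\rangle_\theta.$$

Since $\mathcal W$ is dense, Cauchy–Schwarz gives $\liminf\frac12\|B\|^2_{HS}\ge h^2I(\theta)$. Expanding the square gives the second assertion. ∎

## 4. The transfer theorem

Write $J=J_\theta$. The arguments of this section use only causality of $J$, the bound (2.2), and

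$$\|S-1\|=O(\delta),\qquad\|B\|_{HS}=O(1).$$

They do not depend on the space dimension or on the observation scheme. A map is called *causal* if its output on $[0,t]$ depends only on its input on $[0,t]$.

Let $(b_j,u_j)$ be the eigenpairs of $B$, and define

$$L=\prod_j(1+b_j)^{-1/2}\exp\frac{b_j\,\xi(u_j)^2}{2(1+b_j)}.$$

Under the probability measure $L\mathbb P$, the noise $\xi$ is centred Gaussian with covariance $1+B$. Since $\max|b_j|\to0$,

$$EL^2=\prod_j(1-b_j^2)^{-1/2}=O(1),\qquad\log L=\tfrac12\mathcal I(B)-\tfrac14\|B\|_{HS}^2+o_P(1).\tag{4.1}$$

**Theorem 4.** *Let $0<\kappa<1/2$. Let $\Psi=\Psi_\delta:\mathcal E\to\mathcal H$ be causal Borel maps with*

$$\sup_z\|\Psi(z)\|\le\delta^{-\kappa},\qquad\sup_{|z-z'|_{1/5}\le\delta^\kappa}\|\Psi(z)-\Psi(z')\|\to0.\tag{4.2}$$

*Call $\eta=\xi+c$ admissible if $c$ is progressively measurable and $\|c-\Psi(J\eta)\|\to0$ in probability. If $\eta$ and $\eta'$ are admissible, then*

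$$\big\|\operatorname{Law}_{\mathbb P}(\Pi S\eta')-\operatorname{Law}_{L\mathbb P}(\Pi\eta)\big\|_{TV}\to0.$$

*Proof.* Write $\approx$ when the total variation distance tends to zero. Let $\mu_0$ be the law of white noise, and let $\mu=\rho\mu_0$, where

$$\rho(\eta)=\exp\Big(\int_0^T\langle\Psi(J\eta),d\eta\rangle-\tfrac12\|\Psi(J\eta)\|^2\Big)$$

and the integral is an Itô integral. Under $\mu$, the process $\eta-\Psi(J\eta)$ is white noise.

We use the following fact twice. A stochastic exponential with mean one tends to $1$ in $L^1$ if the quadratic variation of its exponent tends to $0$ in probability.

**Step 1: every admissible $\eta$ satisfies $\operatorname{Law}(\eta)\approx\mu$.**

Stop $c$ when its running norm reaches $\delta^{-\kappa}+1$. This changes $c$ with vanishing probability, so we may assume that it is bounded.

The density $\exp(-\int\langle c,dW\rangle-\frac12\|c\|^2)$ makes $\eta$ white noise. Multiplying it by $\rho(\eta)$ gives $\eta$ the law $\mu$. The product is the stochastic exponential of $\int\langle\Psi(J\eta)-c,dW\rangle$, which tends to $1$ in $L^1$.

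**Step 2: if $U$ is orthogonal and $\|U-1\|\le\varepsilon=o(\delta^{2\kappa})$, then $U_*\mu\approx\mu$.**

The operator $U$ need not be causal. Expand $\psi=\sqrt\rho=\sum_j\psi_j$ in Wiener chaos. On the $j$-th chaos, composition with $U^*$ acts by $U^{\otimes j}$, and $\|U^{\otimes j}-1\|\le2\wedge j\varepsilon$.

Let $\eta$ and $\zeta$ be independent white noises. Put $\eta_\varepsilon=e^{-\varepsilon}\eta+\sigma\zeta$, where $\sigma^2=1-e^{-2\varepsilon}$. Since $(2\wedge x)^2\le5(1-e^{-x})$, Mehler's formula gives

$$\|\psi\circ U^*-\psi\|^2_{L^2(\mu_0)}\le5\sum_j(1-e^{-j\varepsilon})\|\psi_j\|^2=\tfrac52E\big(\psi(\eta_\varepsilon)-\psi(\eta)\big)^2\le\tfrac52E|\rho(\eta_\varepsilon)-\rho(\eta)|.$$

Under $\mu\otimes\mu_0$, the ratio $\rho(\eta_\varepsilon)/\rho(\eta)$ is a stochastic exponential with respect to the pair of white noises $(\eta-\Psi(J\eta),\zeta)$. Its integrand is

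$$\big(e^{-\varepsilon}\Psi(J\eta_\varepsilon)-\Psi(J\eta),\ \sigma\Psi(J\eta_\varepsilon)\big).$$

Under the same measure,

$$|J\eta_\varepsilon-J\eta|_{1/5}=O_P(\varepsilon\delta^{-\kappa}+\sqrt\varepsilon)=o_P(\delta^\kappa),$$

and $\sigma\delta^{-\kappa}\to0$. By (4.2), the norm of the integrand tends to zero in probability. Hence $E|\rho(\eta_\varepsilon)-\rho(\eta)|\to0$, and the Hellinger distance between $U_*\mu$ and $\mu$ tends to zero.

**Step 3: there are a causal operator $C$ and an orthogonal operator $U$ such that**

$$(1+C)(1+C)^*=1+B,\qquad\Pi SU=\Pi(1+C),\qquad\|C\|+\|U-1\|=o(\delta^{2\kappa}).$$

Let $\mathcal T$ multiply the time kernel of a Hilbert–Schmidt operator by $\mathbf 1_{s<t}$. Then $\mathcal TA$ is causal, and $\mathcal TA+(\mathcal TA)^*=A$ for self-adjoint $A$. Macaev's theorem [GK, Chapter III] states that $\|\mathcal TA\|_q\le c_q\|A\|_q$ for the Schatten norms with $1<q<\infty$, where $c_q$ depends only on $q$.

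Choose $q$ with $1-2/q>2\kappa$, and put $\varepsilon=\delta^{1-2/q}$. By interpolation, $\|B\|_q\lesssim\varepsilon$.

Consider the causal Hilbert–Schmidt operators $C$ with $\|C\|_q\le2c_q\|B\|_q$. This set is closed in Hilbert–Schmidt norm. For small $\delta$, the map $C\mapsto\mathcal T(B-CC^*)$ preserves it and is a contraction in that norm. Its fixed point satisfies $C+C^*+CC^*=B$ and $\|C\|\lesssim\varepsilon$.

Now $\Pi SS^*\Pi=\Pi(1+C)(1+C)^*\Pi$. Hence

$$V:S^*u\mapsto(1+C)^*u,\qquad u\in\mathcal H_0,$$

is an isometry between two closed subspaces, and it lies within $O(\varepsilon)$ of the identity. The projections $\Pi_1,\Pi_2$ onto its domain and range satisfy $\|\Pi_1-\Pi_2\|\lesssim\varepsilon$.

Put $A=V\Pi_1+(1-\Pi_2)(1-\Pi_1)$. Then $A=1+O(\varepsilon)$, and $A^*A$ is the identity on the range of $\Pi_1$. So $U^*=A(A^*A)^{-1/2}$ is orthogonal, extends $V$, and equals $1+O(\varepsilon)$. Taking adjoints in $U^*S^*\Pi=(1+C)^*\Pi$ completes this step.

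**Step 4: conclusion.**

Under $L\mathbb P$, the process $\tilde\xi=(1+C)^{-1}\xi$ is white noise. It generates the same filtration as $\xi$, because $1+C$ and its inverse are causal. Put

$$\tilde\eta=(1+C)^{-1}\eta=\tilde\xi+\tilde c,\qquad\tilde c=(1+C)^{-1}c.$$

By (2.2), both $\|\tilde c-c\|$ and $|J\tilde\eta-J\eta|_{1/5}$ are $O_P(\varepsilon\delta^{-\kappa})=o_P(\delta^\kappa)$. Thus $\|\tilde c-\Psi(J\tilde\eta)\|\to0$ in $\mathbb P$-probability. Since $EL^2=O(1)$, the same holds under $L\mathbb P$. Step 1, applied under $L\mathbb P$, gives $\operatorname{Law}_{L\mathbb P}(\tilde\eta)\approx\mu$. Therefore

$$\operatorname{Law}_{\mathbb P}(\Pi S\eta')\approx(\Pi S)_*\mu\approx(\Pi SU)_*\mu=\big(\Pi(1+C)\big)_*\mu\approx\operatorname{Law}_{L\mathbb P}(\Pi\eta).\qquad∎$$

## 5. A square integrable drift with the same observations

Two fields have the *same observations* if their pairings with $K_\delta$ agree at all $t\in\mathbb T$.

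**Lemma 5.1.** *There are causal linear maps $\mathcal R_\theta$ with values in $\mathcal H$ such that $J_\theta\mathcal R_\theta u$ and $J_\theta\partial_xu$ have the same observations, and*

$$\|\mathcal R_\theta u\|+\|\partial_\theta\mathcal R_\theta u\|\lesssim\delta^{-9/20}|u|_{2/5},\qquad|J_\theta(\mathcal R_\theta-\partial_x)u|_{1/5}\lesssim\delta^{13/20}|u|_{1/5}.$$

*Proof.* We smooth at the intermediate scale $\ell=\delta^{3/4}$ and correct the resulting error near $x_0$.

Define $\phi(r)u=-\langle u,\partial_xe^{r\Delta}K_\delta\rangle$. This functional vanishes on constants, so its $j$-th derivative in $r$ has norm at most $m_{j,\alpha}(r)$ on $C^\alpha$. Put $\psi(r)=\phi(r)-\phi(r+\ell^2)$. The error in the observations caused by smoothing is

$$\hat y(t)=\big\langle(1-e^{\ell^2\Delta})J_\theta\partial_xu(t),K_\delta\big\rangle=\int_0^t\psi(\theta(t-s))u(s)\,ds.$$

By (2.4),

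$$r^j\|\psi^{(j)}(r)\|\lesssim\delta^{1/2}r^{-3/10}(1\wedge\ell^2/r),\qquad j=0,1,2.\tag{5.1}$$

We construct a function $y$, linear and causal in $u$, with $y(0)=0$ and $y=\hat y$ on $\mathbb T$. For $\gamma\in\{1/5,2/5\}$ it will satisfy

$$|y(t)|\lesssim\delta^{1/2}\ell^{7/5}t^{-\gamma}|u|_\gamma,\qquad\|\dot y\|_{L^2(0,T)}\lesssim\delta^{-1/10}|u|_\gamma.\tag{5.2}$$

The first bound holds for $\hat y$, by (5.1) and (2.6).

*Scheme (L).* Take $y=\hat y$. By (2.5), $\|\psi(0)\|+\int\|\psi'\|\lesssim\delta^{-1/10}$. Differentiating the convolution and applying Young's inequality gives the second bound in (5.2).

*Scheme (P).* For $0\le t'<t$,

$$|\hat y(t)-\hat y(t')|\lesssim\delta^{1/2}(t-t')^{7/10}t^{-\gamma}|u|_\gamma.$$

If $t-t'\ge t/4$, this follows from $|\hat y(s)|\lesssim\delta^{1/2}s^{7/10-\gamma}|u|_\gamma$. Otherwise, use (5.1) for the integral over $[t',t]$. For the integral over $[0,t']$, use (2.6) and $\|\psi(r+d)-\psi(r)\|\lesssim\delta^{1/2}r^{-3/10}(1\wedge d/r)$.

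On each interval $[t_{i-1},t_i)$, with $t_0=0$, solve the causal equation

$$\dot y=\frac{\hat y-y}{t_i-t},\qquad y(t_{i-1})=\hat y(t_{i-1}).$$

With $x=t_i-t$, its solution is

$$y(t)-\hat y(t_i)=x\Big(\frac{\hat y(t_{i-1})-\hat y(t_i)}{\delta^2}+\int_x^{\delta^2}\frac{\hat y(t_i-r)-\hat y(t_i)}{r^2}\,dr\Big).$$

This is $O(\delta^{1/2}t_i^{-\gamma}x^{7/10}|u|_\gamma)$. So $y(t_i-)=\hat y(t_i)$, and the first bound in (5.2) holds. Moreover $|\dot y|\lesssim\delta^{1/2}t_i^{-\gamma}x^{-3/10}|u|_\gamma$, which gives

$$\|\dot y\|_{L^2}^2\lesssim\delta^{9/5}\sum_it_i^{-2\gamma}\,|u|_\gamma^2\lesssim\delta^{-1/5}|u|_\gamma^2.$$

In both schemes, $\partial_\theta y$ also satisfies (5.2). Indeed, it is obtained by the same construction from the kernel $r\psi'(\theta r)$, which obeys the same bounds by (5.1) and (2.5).

Let $K^\dagger=K$ in (L). In (P), take $K^\dagger\in C_c^\infty$ with $K^\dagger(0)=1$. Rescale it as in (L), so that $\langle y^\top K_\delta^\dagger,K_\delta\rangle=y$. Define

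$$\mathcal R_\theta u=e^{\ell^2\Delta}\partial_xu+(\partial_t-\theta\Delta)(y^\top K^\dagger_\delta).$$

Then $J_\theta\mathcal R_\theta u=e^{\ell^2\Delta}J_\theta\partial_xu+y^\top K_\delta^\dagger$, which has the required observations. By (2.3) and (5.2), the first asserted bound holds with constant

$$\ell^{-3/5}+\delta^{-1/10}+\delta^{-3/2}\ell^{7/5}\lesssim\delta^{-9/20}.$$

The operator $(1-e^{\ell^2\Delta})e^{r\Delta}\partial_x$ has norm $O(r^{-1/2}(1\wedge\ell^2/r))$ on $C^\alpha$. Also $\|K^\dagger_\delta\|_{C^\alpha}\lesssim\delta^{-9/10}$. By (2.6) and (5.2), the second asserted bound holds with constant $\ell+\delta^{-2/5}\ell^{7/5}\lesssim\delta^{13/20}$. ∎

**Lemma 5.2.** *Let $D=Z_{\theta'}-Z_\theta$. There is a deterministic $c_0\in\mathcal H$ such that $J_{\theta'}c_0$ and $D$ have the same observations, and*

$$\|c_0\|\to0,\qquad|J_{\theta'}c_0-D|_{1/5}\lesssim\delta^{3/5}.$$

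*Proof.* Let $\chi(t)=1\wedge t/\delta^2$. Put $y=(1-\chi)\langle D,K_\delta\rangle$ in (L) and $y=0$ in (P). Define

$$c_0=(\partial_t-\theta'\Delta)(\chi D+y^\top K^\dagger_\delta).$$

Then $J_{\theta'}c_0=\chi D+y^\top K_\delta^\dagger$ has the observations of $D$. By (2.3), $\|D\|_\infty+|D|_{1/5}\lesssim\delta$. Hence $|y|\lesssim\delta^{3/2}$, and the bound in $|\cdot|_{1/5}$ follows.

The function $y$ is supported in $[0,\delta^2]$. Since $\langle\dot D,K_\delta\rangle=\langle\theta'Z_{\theta'}-\theta Z_\theta,\Delta K_\delta\rangle$ in (L), we have $|\dot y|\lesssim\delta^{-1/2}$. So $y$ contributes $O(\delta^{1/2})$ to $\|c_0\|$.

The rest of $c_0$ is $\dot\chi D+\chi(\theta'-\theta)\Delta Z_\theta$. Its $j$-th mode is $O(\delta\chi(t)\lambda_je^{-c\lambda_jt}|\langle X_0,e_j\rangle|)$. Its squared norm is therefore at most a constant times

$$\sum_j\big(\delta^2\lambda_j\wedge(\delta^2\lambda_j)^{-1}\big)\langle X_0,e_j\rangle^2,$$

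which tends to zero by dominated convergence. ∎

**Proposition 5.3.** *Under Assumption A, $\|P^\delta_{\theta'}-\operatorname{Law}_{L\mathbb P}(Y_\theta)\|_{TV}\to0$.*

*Proof.* By (2.8) and $EL^2=O(1)$, we may assume that the model lies in some $\mathcal M_R$. Then, for some $\sigma\in(0,1)$,

$$|g(u)|_{1/5}\lesssim1+|u|_{1/5},\qquad|g(u)-g(v)|_{2/5}\lesssim(1+|u|_{1/5})\,|u-v|_{1/5},\qquad\|F(u)-F(v)\|\lesssim|u-v|_{1/5}^\sigma.\tag{5.3}$$

The last bound follows by interpolation between $L^1$ and $L^{2+1/R}$.

For $z\in\mathcal E$, let $z^\circ(t)$ be the radial retraction of $z(t)+Z_\theta(t)$ onto the ball of radius $t^{-1/5}\log(1/\delta)$ in $C^\alpha$. This retraction is 2-Lipschitz. Put

$$\Psi(z)=\mathcal R_\theta\, g(z^\circ)+F(z^\circ).$$

By Lemma 5.1 and (5.3), $\Psi$ satisfies (4.2) for any $\kappa\in(9/20,1/2)$ and small $\delta$.

Let $X'=X_{\theta'}$ and define

$$\eta'=\xi+c',\qquad c'=\mathcal R_{\theta'}g(X')+F(X')+c_0.$$

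Then $\|c'\|=O_P(\delta^{-9/20})$. By (2.1),

$$J_\theta S\eta'+Z_\theta-X'=J_{\theta'}(\mathcal R_{\theta'}-\partial_x)g(X')+(J_{\theta'}c_0-D).\tag{5.4}$$

The right side has zero observations and norm $O_P(\delta^{3/5})$ in $|\cdot|_{1/5}$. Applying (2.2) to $S-1$, we obtain

$$|J_\theta\eta'+Z_\theta-X'|_{1/5}=O_P(\delta^{11/20}).$$

In particular, the retraction in $\Psi(J_\theta\eta')$ is inactive with probability tending to one. Lemma 5.1 and (5.3) then give

$$\|c'-\Psi(J_\theta\eta')\|\le\|c_0\|+O_P\big(\delta^{11/20}+\delta^{1/10}+\delta^{11\sigma/20}\big).$$

The three terms come from $\mathcal R_{\theta'}-\mathcal R_\theta$, from $g$ and from $F$. So $\eta'$ is admissible.

The same construction with $\theta'=\theta$ gives an admissible $\eta$. By (5.4), $Y_{\theta'}$ and $Y_\theta$ are obtained from $\Pi S\eta'$ and $\Pi\eta$ by the same measurable map. Theorem 4 now applies. ∎

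## 6. Variograms are insensitive to the nonlinearity

By size alone, the Burgers term could affect $Q(w)$ at order $\delta$. A cancellation removes this effect. A related cancellation is used for the augmented MLE in [ACP, JP]. The local expansion of $g(X)$ below is the controlled expansion of [Ha].

**Proposition 6.1.** *For $w\in\mathcal W$ we have $E|Q(w)-\bar Q(w)|=o(\delta)$, uniformly on $\mathcal M_R$ and locally uniformly in $\theta$.*

*Proof.* It suffices to treat a basis weight. We use the notation of Lemma 3.1. All estimates are uniform in $t\in[\delta^{1/4},T]$, and we write $s=t-\delta^2r$.

The normalized increment of $v^\top Y$ is $a(t)+\delta\,d(t)$, where

$$d(t)=\delta^{-2}\langle X_0,\Phi_{t/\delta^2}\rangle+\int_0^{t/\delta^2}\Big(\langle F(X(s)),\Phi_r\rangle-\langle g(X(s)),\partial_x\Phi_r\rangle\Big)dr.$$

By (3.1), the initial value contributes $O(\delta^{1/2}/t)=o(1)$. The term with $F$ is $O(\delta^{1/2-1/p})=o(1)$, where $p=2+1/R$.

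Put $b(s)=g'(X(s,x_0))$. Taylor's formula and (2.7) give

$$\big|g(X(s,x))-g(X(s,x_0))-b(s)\big(\bar X(s,x)-\bar X(s,x_0)\big)\big|\lesssim(1+|X|_{1/5}^2)\,s^{-2/5}|x-x_0|^{4/5}.$$

By (3.1) and (2.6), this remainder contributes $O(\delta^{3/10}t^{-2/5})=o(1)$ to $d(t)$ in $L^2(\Omega)$. Constants contribute nothing, since $\int\partial_x\Phi_r\,dx=0$.

Define the centred Gaussian variables

$$\zeta(t,r)=-\langle\bar X(s),\partial_x\Phi_r\rangle,\qquad z(t)=\int_0^{t/\delta^2}\zeta(t,r)\,dr.$$

Since $E(\bar X(s,x)-\bar X(s,x_0))^2\lesssim|x-x_0|$, (3.1) gives $\|\zeta(t,r)\|_{L^4(\Omega)}\lesssim k_{1/4}(r)$.

The mild formulation, (2.3), and the bound $E(\bar X(t,x_0)-\bar X(s,x_0))^2\lesssim(t-s)^{1/2}$ give

$$\|b(t)-b(s)\|_{L^4(\Omega)}\lesssim\big((t-s)/t\big)^{1/8}.\tag{6.1}$$

As $\int r^{1/8}k_{1/4}(r)\,dr<\infty$, we obtain $d(t)=b(t)z(t)+o(1)$ in $L^2(\Omega)$. Hence

$$\delta^{-1}\big(Q(w)-\bar Q(w)\big)=2\operatorname{Av}[b\,a\,z]+o(1)\qquad\text{in }L^1(\Omega).$$

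The product $az$ is asymptotically centred. Indeed, Itô's isometry gives

$$E\,a(t)\zeta(t,r)=-\delta\int_0^{t/\delta^2-r}\big\langle e^{\theta\delta^2u\Delta}\Phi_{r+u},\partial_x\Phi_r\big\rangle\,du.$$

For fixed $r\notin\{0,\tau\}$, the integrand multiplied by $\delta$ is bounded by $C_rk_{1/4}(r+u)$. It converges to a linear combination of terms

$$\big\langle p_{r_1}*v^\top K,\ \partial_xp_{r_2}*v^\top K\big\rangle_{L^2(\mathbb R)}.$$

These vanish, because $k\,e^{-(r_1+r_2)k^2}|v^\top\hat K(k)|^2$ is odd in $k$. Also $|E\,a(t)\zeta(t,r)|\lesssim k_{1/4}(r)$. Dominated convergence, first in $u$ and then in $r$, gives $\sup_t|E\,a(t)z(t)|\to0$.

For $t>t'$, both $a(t')$ and $z(t')$ are $\mathcal F_{t'}$-measurable. By Wick's formula,

$$\big|\operatorname{Cov}\big(a(t)z(t),a(t')z(t')\big)\big|\lesssim\|E[a(t)\mid\mathcal F_{t'}]\|_{L^2(\Omega)}\lesssim\big(1+(t-t')/\delta^2\big)^{-3/4}.$$

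Divide $[\delta^{1/4},T]$ into intervals with lengths between $\delta$ and $2\delta$. The average of $az$ over each interval tends to zero in $L^2(\Omega)$, uniformly over the intervals. By (6.1), replacing $b$ by its value at the left endpoint of each interval changes $\operatorname{Av}[baz]$ by $o(1)$ in $L^1(\Omega)$. Since $b$ is bounded, $E|\operatorname{Av}[baz]|\to0$. ∎

## 7. Proofs of the main theorems

**Proof of Theorem 1.** By Lemma 3.1, Proposition 6.1 and (2.8), for each $w\in\mathcal W$,

$$\delta^{-1}\big(Q(w)-V_\theta(w)\big)=G_\delta(w)+o_P(1).\tag{7.1}$$

The left side is a function of the data.

Let $B_1$ be the operator $B$ for $h_\delta=1$. Take weights in $\mathcal W$ converging to $w_*$. By Lemma 3.2 and a diagonal argument, there are statistics $\Lambda_\delta$ with $\Lambda_\delta-\frac12\mathcal I(B_1)\to0$ in probability. By Lemma 3.1, $\Lambda_\delta\Rightarrow N(0,I(\theta))$.

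For any $h_\delta\to h$, Lemma 3.2 also gives $\mathcal I(B)-h\mathcal I(B_1)\to0$ in $L^2$. By (4.1),

$$L-\tilde L\to0\text{ in probability},\qquad\text{where }\tilde L=\exp\big(h\Lambda_\delta-\tfrac12h^2I(\theta)\big).$$

Since $\tilde L$ is a function of $Y_\theta$ and $EL^2=O(1)$, we have, for every $M>0$,

$$\limsup_{\delta\to0}E\big|L-E[L\mid Y_\theta]\big|\le2\limsup_{\delta\to0}E|L-\tilde L\wedge M|\lesssim1/M.$$

Thus $E[L\mid Y_\theta]-\tilde L\to0$ in probability.

The variable $E[L\mid Y_\theta]$ is the density of $\operatorname{Law}_{L\mathbb P}(Y_\theta)$ with respect to $P_\theta^\delta$. By Proposition 5.3, it differs by $o(1)$ in $L^1$ from $dP^\delta_{\theta'}/dP^\delta_\theta$, understood as the density of the absolutely continuous part. As $\log\tilde L$ is tight, we may take logarithms. ∎

**Proof of Theorem 2.** The function $\theta\mapsto V_\theta(w_1)$ has a strictly negative derivative. Let $\tilde\theta$ solve $V_{\tilde\theta}(w_1)=Q(w_1)$, and set $\tilde\theta=1$ if there is no solution.

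Let $w^N_\theta$ be the orthogonal projection of $w_*$ onto the span of $w_1,\dots,w_N$. Its coefficient vector is

$$\big(\langle w_i,w_j\rangle_\theta\big)_{i,j\le N}^{-1}\,\big(\partial_\theta V_\theta(w_j)\big)_{j\le N},$$

which is continuous in $\theta$. Put $I_N(\theta)=\|w_\theta^N\|_\theta^2>0$. By the density of $\mathcal W$ and Dini's theorem, $I_N\uparrow I$ locally uniformly. Define the one-step estimator

$$\hat\theta^N=\tilde\theta+\frac{Q(w^N_{\tilde\theta})-V_{\tilde\theta}(w^N_{\tilde\theta})}{I_N(\tilde\theta)}.$$

By (7.1), $\tilde\theta-\theta=O_P(\delta)$. Taylor's formula and $\langle w^N_\theta,w_*\rangle_\theta=I_N(\theta)$ then give

$$\delta^{-1}(\hat\theta^N-\theta)=\frac{G_\delta(w_\theta^N)}{I_N(\theta)}+o_P(1).$$

The limit law is centred Gaussian with variance $1/I_N(\theta)$. By Lemma 3.1 and Proposition 6.1, the convergence is uniform over $\theta\in[1/N,N]$ and over $\mathcal M_N$.

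Choose $\delta_N\downarrow0$ so that, for $\delta\le\delta_N$, the bounded Lipschitz distance to the limit law is at most $1/N$ throughout this set. This choice depends only on the observation scheme. Put $\hat\theta_\delta=\hat\theta^N$ for $\delta_{N+1}<\delta\le\delta_N$.

The assertion follows for every model in $\bigcup_R\mathcal M_R$. By (2.8), it extends to every model satisfying Assumption A. ∎

**Proof of Theorem 3.** By scaling, take $\theta=1$. Then $I_{\rm aug}=\frac T2E\lambda$. The spectral densities of $K$ and $K''$, divided by $\|K\|_{L^2}^2$, are

$$f_\theta=E\frac1{\omega^2+\theta^2\lambda^2},\qquad\tilde f_\theta=E\frac{\lambda^2}{\omega^2+\theta^2\lambda^2}.$$

Direct integration gives

$$\int_0^\infty\tilde f_\theta\,d\omega=\frac\pi{2\theta}E\lambda,\qquad\int_0^\infty\tilde f_1^2\,d\omega=\frac\pi2E\frac{\lambda\lambda'}{\lambda+\lambda'}=\frac\pi4\varrho\,E\lambda.$$

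As functions of $\lambda$, $(\omega^2+\lambda^2)^{-1}$ is decreasing and $\lambda^2/(\omega^2+\lambda^2)$ is increasing. Chebyshev's association inequality therefore gives $|\partial_\theta f|\le2f\tilde f$ at $\theta=1$. Hence

$$I[K]\le\frac{2T}\pi\int_0^\infty\tilde f^2\,d\omega=\varrho I_{\rm aug}.$$

By Cauchy–Schwarz,

$$I[K'']\ge\frac T{2\pi}\,\frac{\big(\int\partial_\theta\tilde f\,d\omega\big)^2}{\int\tilde f^2\,d\omega}=\frac{I_{\rm aug}}\varrho.$$

The inequality $I[K'']\le I[K,K'']$ follows from $I=\sup_{0\ne w\in\mathcal W}(\partial_\theta V_\theta(w))^2/\|w\|_\theta^2$, since adding a kernel enlarges the set of weights.

The harmonic mean is at most the geometric mean, so $\varrho\le(E\sqrt\lambda)^2/E\lambda$. This is less than one because $\lambda$ is not constant.

Finally, take $K(x)=K_0(x)(1+\varepsilon\cos Nx)$ with $0\ne K_0\in C_c^\infty$ odd, so that $\int K=0$. As $N\to\infty$, the ratio $(E\sqrt\lambda)^2/E\lambda$ tends to $\varepsilon^2/(2+\varepsilon^2)$, which is arbitrarily small. ∎
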